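# Directed Reachability Is Almost in Monadic NP

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ajtai and Fagin proved that reachability in directed graphs cannot be expressed by guessing a fixed number of sets of vertices. Whether this remains true with built-in addition is open. The usual definition with addition guesses log n sets. We show that ε log log n + O(1) sets suffice for every ε > 0, and that eight sets suffice if the quantifier rank may grow like log log log n. The proof defines, from log log n + O(1) sets, the largest neighbour of every vertex in a linear order that is not itself guessed.

We do not decide whether a fixed sentence with a fixed number of sets exists. We show that one does exist for distances up to n/⌈log log n⌉, and that the general question reduces to graphs of logarithmic out-degree.

## 1. Introduction

**Monadic NP.** A property of finite structures is in *monadic NP* if it is defined by a sentence ∃X₁…∃Xₖ φ, where the Xᵢ range over sets and φ is first-order. Kanellakis observed that s–t reachability in undirected graphs is such a property: one guesses the vertices of a shortest path and checks their degrees. In a directed graph, a shortest path may have many edges pointing backwards, and these hide the successor of each vertex. Ajtai and Fagin [2] turned this into a proof that directed reachability is not in monadic NP. They also showed that it is in monadic NP on graphs of bounded degree.

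**Built-in relations.** Such a lower bound is stronger if it survives when φ may use fixed relations on the vertex set. The theorem of [2] holds for a class of built-in relations that includes successor. Connectivity is not in monadic NP in the presence of relations of moderate degree [5] or of a linear order [10], and Fagin, Stockmeyer and Vardi [5] conjectured that no built-in relations help.

For both problems, the case of built-in addition is open. With addition, monadic NP is the class of properties verified by uniform constant-depth circuits of polynomial size from O(n) nondeterministic bits, where n is the number of vertices.

**Counting the guessed sets.** To measure how far reachability is from this class, we let the number of sets grow with n. Writing down every r-th vertex of a path takes (log n)/r + O(1) sets and quantifier rank log r + O(1). For graphs of maximum degree Δ, each vertex can instead point to its successor using O(log Δ) bits, an idea also used in local certification [6]. To our knowledge, no fixed first-order sentence using o(log n) sets was known for general directed graphs.

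### 1.1 Contributions

Throughout, the vertex set is [n] = {0,…,n−1} with n ≥ 16, logarithms are binary, and

L = ⌈log n⌉,  λ = ⌈log L⌉ = ⌈log log n⌉.

First-order formulas may use built-in <, + and ×. A *guess of width k* is a relation X ⊆ [n] × [k], viewed as k sets X₀,…,Xₖ₋₁.

#### 1.1.1 Choosing by an unknown order

A linear order on the vertices takes Θ(n log n) bits to describe. Our first result says that far fewer are needed if the order is only used to select one neighbour of each vertex. We write R(v) = {u : (v,u) ∈ R}.

**Theorem 1.1 (Definable choice).** *There is a first-order formula χ(x,y), in two binary symbols R and X, with the following property. Let R ⊆ [n]², let A ⊆ [n] be such that R(v) ≠ ∅ for all v ∈ A, and let ≺ be any linear order on [n]. Then there is a guess X of width at most 6 + ⌈|A|λ/n⌉, with X₀ = A, for which χ defines the function*

*A ∋ v ↦ max_≺ R(v).*

We prove this in Section 3. The proof separates two kinds of vertices. Those with many neighbours not seen before are rare, so we can list them explicitly. Every other vertex has few candidates left. This is a deterministic argument in the spirit of the sampling lemmas of Clarkson [3] and of Karger, Klein and Tarjan [8], in which a small sample rules out all but a few candidates.

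#### 1.1.2 A trade-off for reachability

Our main result replaces log n by log log n in the trade-off described above.

**Theorem 1.2 (Reachability).** *For every r ≥ 1 there is a first-order sentence φᵣ of quantifier rank log r + O(1) such that, for every directed graph G on [n] with distinguished vertices s and t:*

(a) *if (G,X) ⊨ φᵣ for some guess X, then t is reachable from s;*

(b) *if t is at finite distance d from s, then (G,X) ⊨ φᵣ for some guess X of width at most 8 + dλ/(rn).*

The table compares the consequences, proved in Section 4, with what listing a path gives.

| | Listing a path | This paper |
|---|---|---|
| Sets used by a fixed sentence, for any ε > 0 | ε log n + O(1) | ε log log n + O(1) |
| Quantifier rank with O(1) sets | log log n + O(1) | log log log n + O(1) |
| Distances handled in monadic NP | n/log n | n/log log n |

#### 1.1.3 Where a lower bound has to come from

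Backward edges are what make the theorem of Ajtai and Fagin work, so one might hope to defeat stronger built-in relations by adding many more of them. In Section 5 we show that this cannot help beyond logarithmic out-degree.

**Theorem 1.3 (Degree reduction).** *Fix any built-in relations that include addition. Directed reachability is in monadic NP with these relations if and only if some monadic NP sentence with these relations decides it on all graphs of out-degree at most ⌈log n⌉.*

Similarly, directions add little to the cost of defining connectivity.

**Theorem 1.4 (Strong connectivity).** *Fix any built-in relations that include addition and multiplication. If connectivity of undirected graphs is definable with k(n) = O(log n) sets, then strong connectivity of directed graphs is definable with O(k(n) + log log n) sets.*

## 2. Guessed Sets as Memory

A first-order sentence φ *defines a property with k(n) sets* if two conditions hold:

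- whenever (G,X) ⊨ φ, the graph G has the property;
- every n-vertex graph with the property has such an X of width at most k(n).

For bounded k, this is definability in monadic NP with the given built-in relations. We disregard finitely many values of n, since the corresponding graphs can be described one by one in the sentence.

We use three standard facts. Numbers below n^c, for a fixed c, are represented by c-tuples of vertices.

**Fact 2.1 (Arithmetic; see [7, Section 1.2] and [11]).** *Addition, multiplication and the predicate "bit i of x is 1" are first-order definable on numbers below n^c. In particular, L and λ are definable.*

We can therefore read consecutive sets of a guess as one binary string, and a formula can access the number written in any block of at most L bits. Positions beyond the end of the string are read as 0.

**Fact 2.2 (Small counts [4]).** *For every first-order formula α(x,ȳ) there is a first-order formula β(z,ȳ) that holds exactly when z ≤ L and the number of x satisfying α(x,ȳ) is z.*

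**Fact 2.3 (Addition suffices [9, 11]).** *A monadic NP sentence with built-in addition and multiplication is equivalent to one with built-in addition only.*

Indeed, one guesses the set of squares and checks that its consecutive gaps are 1, 3, 5, …. Multiplication is first-order definable from addition and the squares.

First-order logic cannot compute the position of an element in a large set, but two more sets make this possible.

**Lemma 2.4 (Indexing).** *For every A ⊆ [n] there is a table of at most 2n bits from which a fixed formula defines the map v ↦ |A ∩ [v]|. Correctness of the table is a first-order condition.*

*Proof.* For 0 ≤ j ≤ ⌊(n−1)/L⌋, store cⱼ = |A ∩ [jL]| on L bits. This takes at most n − 1 + L ≤ 2n bits. For j = ⌊v/L⌋ we have

|A ∩ [v]| = cⱼ + |{u ∈ A : jL ≤ u < v}|,

and the last term is definable by Fact 2.2. The table is correct exactly when c₀ = 0 and each difference cⱼ₊₁ − cⱼ is the number of elements of A in the j-th block of length L. This is again first-order by Fact 2.2. ∎

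## 3. Choosing by an Unknown Order

We first replace the order ≺ by an order that has a short description and nearly makes the same choices. We then record, for each vertex, the small correction needed.

### 3.1 From Orders to Short Lists

Fix R ⊆ [n]². A *list* is a sequence of pairs of vertices

(w₀,u₀), …, (wₘ₋₁,uₘ₋₁).

Its j-th pair *covers* the elements of R(wⱼ) ∖ {uⱼ}. The *height* h(u) of a vertex u is the least index of a pair that covers u, or m if no pair does. The list determines a linear order ⊲ on [n]:

u ⊲ u′ if and only if h(u) > h(u′), or h(u) = h(u′) and u < u′.

For u ∈ R(v), put

rank(v,u) = |{u′ ∈ R(v) : u′ ⊲ u}|.

For a fixed v, distinct elements of R(v) have distinct ranks.

**Lemma 3.1 (Short lists).** *Let R, A and ≺ be as in Theorem 1.1, and put f(v) = max_≺ R(v). There is a list of length m ≤ n/L such that rank(v,f(v)) < L for every v ∈ A.*

*Proof.* Process the elements v of A in ≺-nondecreasing order of f(v), breaking ties arbitrarily. Start with the empty list, and write Z for the set of vertices covered so far. When processing v, append the pair (v,f(v)) if |R(v) ∖ Z| > L. Otherwise do nothing.

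Each appended pair covers at least L vertices that were not covered before. Hence the final length m satisfies mL ≤ n.

Fix v ∈ A. Let j be the length of the list just after v has been processed, and let Zⱼ be the set covered at that moment. In terms of the final heights, Zⱼ = {u : h(u) < j}. We make two observations.

1. *We have |R(v) ∖ Zⱼ| ≤ L.* If no pair was appended for v, this is because the test failed. If a pair was appended, then R(v) ∖ Zⱼ ⊆ {f(v)}.

2. *We have f(v) ∉ Zⱼ.* Every u ∈ Zⱼ belongs to R(w) ∖ {f(w)} for some w processed no later than v. Thus u ≺ f(w) ⪯ f(v).

By the second observation, h(f(v)) ≥ j. Every u ⊲ f(v) has h(u) ≥ h(f(v)) ≥ j, so it lies outside Zⱼ. Therefore f(v) and all its ⊲-predecessors in R(v) belong to R(v) ∖ Zⱼ. The first observation now gives rank(v,f(v)) < L. ∎

**Example 3.2 (All backward edges).** Let v₀ ≺ v₁ ≺ ⋯ ≺ v_d, and let R(vᵢ) = {v₀,…,vᵢ₊₁} for i < d. The procedure appends (v_{L−1},v_L), then (v_{2L−1},v_{2L}), and so on. The height of vᵢ is ⌊i/L⌋. Thus the list locates every vertex up to an error of L, although it names only two vertices in every L.

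### 3.2 From Short Lists to Formulas

We store a list of length m ≤ n/L in three sets. The set X₁ is {m}, and X₂, X₃ hold the pairs in binary, which takes 2Lm ≤ 2n bits.

We also need to interpret arbitrary contents of these sets. Let m be the least element of X₁, or 0 if X₁ is empty. A pair with an entry outside [n] covers nothing. With these conventions, every guess determines heights and a linear order ⊲.

**Lemma 3.3 (Definable ranks).** *There is a first-order formula ρ(x,y,z), in the symbols R and X, that holds of (v,u,i) exactly when u ∈ R(v), i < L and rank(v,u) = i.*

*Proof.* By Fact 2.1, the relation "the j-th pair covers u" is definable. So are the height function and the order ⊲. Apply Fact 2.2 to the formula R(x,y′) ∧ y′ ⊲ y, counting the values of y′. ∎

*Proof of Theorem 1.1.* Take the list given by Lemma 3.1, and arrange the guess as follows:

- X₀ is A;
- X₁, X₂, X₃ hold the list;
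- X₄, X₅ hold the table of Lemma 2.4 for A;
- the remaining sets hold the numbers rank(v,f(v)), for v ∈ A in increasing numerical order, each on λ bits.

These ranks are less than L ≤ 2^λ, so they fit. They occupy |A|λ bits, which gives the stated width.

The entry for v starts at position λ·|A ∩ [v]| of the last field. By Lemma 2.4 and Fact 2.1, its value i(v) is definable. Let χ(v,u) say that v ∈ X₀ and ρ(v,u,i(v)). Distinct elements of R(v) have distinct ranks, so the only u satisfying this formula is f(v). ∎

## 4. Defining Reachability

The sentence will not check that the guess was produced as in Section 3. It only checks the relation decoded from the guess, using the following observation.

**Fact 4.1 (Injective successors).** *Let s ∈ A and t ∉ A. If g : A → (A ∪ {t}) ∖ {s} is injective, then gⁱ(s) = t for some i ≤ |A|.*

*Proof.* As long as they are defined, the vertices s, g(s), g²(s), … are distinct. A first repetition would either put s in the image of g or contradict injectivity. The sequence therefore leaves A within |A| steps, and it can only do so at t. ∎

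*Proof of Theorem 1.2.* Let δᵣ(x,y) say that there is a directed walk of length at most r from x to y. Splitting the walk at a midpoint gives such a formula of quantifier rank ⌈log r⌉. Put

Rᵣ(x,y) := δᵣ(x,y) ∧ (X₀(y) ∨ y = t),

and let χᵣ be χ with Rᵣ substituted for R. The sentence φᵣ says that either s = t, or all of the following hold:

1. s ∈ X₀ and t ∉ X₀;
2. χᵣ is the graph of an injective function g : X₀ → (X₀ ∪ {t}) ∖ {s};
3. δᵣ(v,g(v)) holds for every v ∈ X₀.

Since χ is a fixed formula, φᵣ has quantifier rank log r + O(1).

*Proof of (a).* Suppose that s ≠ t. By Fact 4.1, iterating g leads from s to t. By condition 3, each step can be replaced by a directed walk in G.

*Proof of (b).* The case d = 0 is immediate. Otherwise, let s = v₀, v₁, …, v_d = t be a shortest path, and put

A = {v_{jr} : 0 ≤ jr < d}.

Choose a linear order ≺ on [n] with v₀ ≺ v₁ ≺ ⋯ ≺ v_d, and let R be the relation defined by Rᵣ when X₀ = A.

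Consider v_{jr} ∈ A. The set R(v_{jr}) consists of vertices of the path. None of them has index greater than (j+1)r, because the path is shortest. The set does contain the vertex of index min((j+1)r, d). Hence

max_≺ R(v_{jr}) = v_{min((j+1)r, d)}.

Theorem 1.1 gives a guess with X₀ = A for which χᵣ defines this function, and the function satisfies conditions 1–3. Since |A| = ⌈d/r⌉ and λ ≤ n, the width is at most

6 + ⌈⌈d/r⌉λ/n⌉ ≤ 8 + dλ/(rn). ∎

**Corollary 4.2.**

(a) *For every ε > 0, directed reachability is definable with ε log log n + O(1) sets.*

(b) *On n-vertex graphs, directed reachability is definable with eight sets by a sentence of quantifier rank log log log n + O(1).*

(c) *The property "the distance from s to t is at most n/⌈log log n⌉" is in monadic NP with built-in addition.*

*Proof.* For (a), take r = ⌈1/ε⌉ and use d < n. For (b), take r = λ. The width is then an integer smaller than 9.

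For (c), take r = 1. In the case s ≠ t, also require that X₄, X₅ hold the correct table for X₀ and that λ·|X₀| ≤ n. Both conditions are first-order by Lemma 2.4.

If the sentence holds, Fact 4.1 gives a path of length at most |X₀| ≤ n/λ. Conversely, if d ≤ n/λ, the guess constructed above satisfies the extra conditions and has width at most 6 + ⌈dλ/n⌉ ≤ 7. Fact 2.3 removes multiplication. ∎

## 5. Applications to Other Built-in Relations

### 5.1 Logarithmic Out-Degree

The list alone, without the ranks, already discards almost all backward edges.

*Proof of Theorem 1.3.* One direction is immediate. For the other, let ψ be a monadic NP sentence that decides reachability on graphs of out-degree at most L. By Fact 2.3 we may use multiplication.

Guess four sets X₀,…,X₃, and put

R(x,y) := E(x,y) ∧ (X₀(y) ∨ y = t),

E′(x,y) := X₀(x) ∧ ∃z ρ(x,y,z).

For *every* guess, E′ is a subset of E of out-degree at most L, since its edges out of a vertex have distinct ranks below L. Thus ψ, with E′ substituted for E, correctly decides reachability in E′. If it accepts, then t is reachable from s in G.

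Conversely, suppose that v₀,…,v_d is a shortest path from s to t. Take X₀ = {v₀,…,v_{d−1}}, and let ≺ order these vertices and t as on the path. Then max_≺ R(vᵢ) = vᵢ₊₁ for i < d. If X₁, X₂, X₃ hold the list of Lemma 3.1, every edge of the path belongs to E′, so ψ accepts.

Substituting a first-order formula for E and adding four set quantifiers leaves ψ in monadic NP. ∎

### 5.2 Strong Connectivity

*Proof of Theorem 1.4.* It suffices to define the property "every vertex reaches 0", and to require it of both G and its reverse. A constant number of guesses can be interleaved into one, at the cost of a constant factor in width.

Use one guess to require that χ, with R = E, defines a function g : [n] ∖ {0} → [n] with E(v,g(v)) for all v. Let H be the undirected graph whose edges are the pairs {v,g(v)} with v ≠ g(v). This graph is first-order definable from the guess. Use a second guess, and the assumed sentence, to require that H is connected.

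Suppose that these requirements hold. Let S be the set of vertices from which iterating g leads to 0, including 0 itself. For v ≠ 0, we have v ∈ S if and only if g(v) ∈ S. Hence S is a nonempty union of components of H, so S = [n]. Every vertex therefore reaches 0 in G.

Conversely, suppose that every vertex reaches 0. Choose ≺ so that vertices closer to 0 are larger. For v ≠ 0, the vertex max_≺ E(v) is one step closer to 0 than v. By Theorem 1.1, a guess of width at most 6 + λ makes χ define this function. The graph H is then a spanning tree, so a second guess of width k(n) exists. ∎

## 6. Concluding Remarks

In terms of circuits, Corollary 4.2(a) says that directed reachability has uniform constant-depth verifiers of polynomial size with εn log log n + O(n) nondeterministic bits, for every ε > 0. In particular, no choice of built-in relations admits a lower bound of Ω(log log n) sets with a constant independent of the sentence.

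The question that motivated this paper remains open: is directed reachability in monadic NP with built-in addition? Theorem 1.2 would give a positive answer if δᵣ were first-order for r = log log n. However, Ajtai [1] proved that distance at most r(n) is not definable for any unbounded r(n), even with arbitrary built-in relations. A positive answer therefore needs another idea.

A negative answer must come from a narrow family of instances. By Theorem 1.3, they can be taken to have out-degree at most ⌈log n⌉. By Corollary 4.2(c), their shortest paths must visit more than n/⌈log log n⌉ vertices.

## References

[1] M. Ajtai. First-order definability on finite structures. *Annals of Pure and Applied Logic* 45 (1989), 211–225.

[2] M. Ajtai and R. Fagin. Reachability is harder for directed than for undirected finite graphs. *Journal of Symbolic Logic* 55 (1990), 113–150.

[3] K. L. Clarkson. Las Vegas algorithms for linear and integer programming when the dimension is small. *Journal of the ACM* 42 (1995), 488–499.

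[4] A. Durand, C. Lautemann and M. More. A simple proof of the polylog counting ability of first-order logic. *SIGACT News* 38(4) (2007), 40–45.

[5] R. Fagin, L. J. Stockmeyer and M. Y. Vardi. On monadic NP vs. monadic co-NP. *Information and Computation* 120 (1995), 78–92.

[6] M. Göös and J. Suomela. Locally checkable proofs in distributed computing. *Theory of Computing* 12(19) (2016), 1–33.

[7] N. Immerman. *Descriptive Complexity*. Springer, 1999.

[8] D. R. Karger, P. N. Klein and R. E. Tarjan. A randomized linear-time algorithm to find minimum spanning trees. *Journal of the ACM* 42 (1995), 321–328.

[9] J. F. Lynch. Complexity classes and theories of finite models. *Mathematical Systems Theory* 15 (1982), 127–144.

[10] T. Schwentick. On winning Ehrenfeucht games and monadic NP. *Annals of Pure and Applied Logic* 79 (1996), 61–92.

[11] N. Schweikardt. Arithmetic, first-order logic, and counting quantifiers. *ACM Transactions on Computational Logic* 6 (2005), 634–671.
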